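\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\dK}{{\partial K}}
\newcommand{\pol}{\mathcal P}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\br}{\boldsymbol r}
\newcommand{\sF}{\mathsf F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\nh}[1]{|#1|_{1,h}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
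\DeclareMathOperator{\ind}{ind}

\title{Polyconvexity and discrete G{\aa}rding inequalities\\ for superconvergent HDG methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that polyconvexity governs the stability of superconvergent hybrid methods for elliptic systems. In three dimensions and for every face degree $k\ge0$, the standard methods have of the order of $h^{-3}$ spurious unstable modes on suitable uniform meshes as soon as the coefficient tensor is negative on a matrix of rank two, however large the stabilization parameter. If the tensor is not polyconvex, no divergence form of the equations avoids this. If it is strictly polyconvex, a new element-local stabilization, which involves the ridges of the mesh, gives a discrete G{\aa}rding inequality on general polytopal meshes for every positive stabilization parameter. We apply it to compressible and incompressible finite elasticity, with displacement and traction conditions. For $k\ge1$, the resulting HDG methods converge with orders $k+1$ and $k+2$ at smooth nondegenerate equilibria of any size, do not lock, and reproduce the Morse index. For linear elasticity the results also hold for $k=0$.
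\end{abstract}

\section{Introduction}

In this paper, we ask for which elliptic systems a superconvergent hybrid method can be stable. Such a method has polynomials of degree $k$ on the faces as its globally coupled unknowns. It approximates the gradient with order $k+1$ and, possibly after a local postprocessing, the solution with order $k+2$. We prove that polyconvexity is necessary and that strict polyconvexity is sufficient. We then use the stable methods to obtain what is, to our knowledge, the first superconvergence theory for hybridizable discontinuous Galerkin (HDG) methods in finite-strain elasticity.

Our starting point is the work of Cockburn, Fu and Qiu \cite{CFQ}. For spaces admitting M-decompositions, they proved a discrete $H^1$-inequality of the form
\begin{equation}\label{intro}
\nh{\bv}^2\le C\big(\|G\bv\|^2+s_h(\bv,\bv)\big),
\end{equation}
where $G$ is the discrete gradient and $s_h$ is a stabilization so weak that it does not destroy superconvergence. They applied it to the Navier--Stokes equations and proposed to extend the approach to other nonlinear problems.

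\subsection*{Hybrid methods and nonconvex energies}
For the system $-\nabla\cdot(A\nabla u)=f$, inequality \eqref{intro} gives stability if $A$ is pointwise positive definite. This fails for the tangent moduli of a compressed elastic body. It already fails in linear elasticity, where $A$ vanishes on skew matrices. What the continuous problem satisfies is a G{\aa}rding inequality, and that depends on the test fields being gradients.

For DG methods, a G{\aa}rding inequality is recovered by a large penalty on the whole jump \cite{OS,TCL}, and polynomials of degree $k$ then give order $k$ for the gradient. For HDG methods, spurious solutions were observed in \cite{KLC}. Cockburn and Shen \cite{CS} derived lower bounds for a stabilization of the whole jump and tested them numerically. Superconvergent hybrid high-order (HHO) methods for finite strains were devised and tested in \cite{AEP}. For recent mixed methods see \cite{FNSZ}, and \cite{BLR}, where the linearization at the stress-free state is analyzed.

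In linear elasticity, the superconvergent methods of \cite{DE,QSS} need $k\ge1$, because Korn's inequality fails for $k=0$ \cite{Falk}. The remedy in \cite{BDG} is a jump penalty that enlarges the stencil.

\subsection*{The role of polyconvexity}
The difficulty is that a superconvergent method does not penalize those piecewise polynomials of degree $k+1$ whose jumps are orthogonal to the polynomials of degree $k$. We show that, in three dimensions, such fields can imitate any gradient of rank two. Continuous oscillating fields only test $A$ on matrices of rank one. We also show that a quadratic form on $m\times3$ matrices which is nonnegative in rank two is polyconvex. Together, these two facts give the necessity of polyconvexity.

For the converse, we add a null Lagrangian that makes $A$ positive definite. This is a classical device \cite{Terpstra,Ball}. It has been used with finite elements for the pure displacement problem of linear elasticity \cite{BS}, for a double-well problem \cite{CD}, and recently in connection with quadrature \cite{LYHS}. With variable coefficients or traction conditions, however, a null Lagrangian changes the problem. Our new ingredient is an element-local form that vanishes on continuous fields and retains only the failure of the null Lagrangian to be null on discontinuous ones. We call it the \emph{ridge stabilization}.

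\subsection*{Application to finite elasticity}
We treat polyconvex materials, including the neo-Hookean and Mooney--Rivlin models, uniformly up to the incompressible limit. The strains and the loads need not be small. On fine meshes, the discrete equilibrium is stable exactly when the exact one is, a property that many mixed methods lack \cite{ABLR}. For a clamped body there is no parameter to tune. With traction conditions, the faces in a fixed number of element layers along the boundary carry one more polynomial degree.

\subsection*{Organization of the paper}
Section 2 states the necessity of polyconvexity, defines the ridge stabilization and states the discrete G{\aa}rding inequality. Section 3 contains the proofs. Section 4 presents the methods for linear and finite elasticity and their properties, which are proved in Section 5. Section 6 lists what remains open.

\section{The main results}

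\subsection{Notation}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Its boundary is split into $\Gamma_D$, of positive measure, and $\Gamma_N$. We set $V:=\{v\in H^1(\Omega)^m: v=0\text{ on }\Gamma_D\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $\|\cdot\|_l$ for the norm of $H^l(\Omega)$.

A \emph{tensor} is a symmetric linear map on $\R^{m\times d}$, written $(AX)_{ai}=A^{ab}_{ij}X_{bj}$. A tensor $N$ is \emph{null} if $N^{ab}_{ij}=-N^{ab}_{ji}=-N^{ba}_{ij}$. Equivalently, $NX:X=0$ for all $X$ of rank one. For constant $A$, the tensors $A+N$, with $N$ constant and null, are exactly the constant tensors that define the same differential operator as $A$. We say that $A$ is \emph{polyconvex} if some $A+N$ is positive semidefinite, and \emph{strictly polyconvex} if some $A+N$ is positive definite.

The meshes $\Th$ consist of polytopes $K$ with flat faces $F$, and resolve $\Gamma_D$ and $\Gamma_N$. They are regular in the sense of \cite{DD}: each has a shape-regular, conforming simplicial submesh whose simplices in $K$ have diameters comparable to $h_K$. We set $h:=\max h_K\le1$. Gradients are taken elementwise, $n$ is the outward normal of $K$, and $\langle\cdot,\cdot\rangle:=\sum_K\langle\cdot,\cdot\rangle_\dK$. The $L^2$-projection onto piecewise polynomials of degree $l$ is $\Pi_l$, and $\Pi:=\Pi_k$.

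\subsection{Polyconvexity is necessary}
In this subsection $A$ is constant and $\Gamma_N=\emptyset$. A \emph{hybrid scheme of degree $k$} consists of finite-dimensional spaces $W(K)$ and quadratic forms $a_K$ on $W(K)\times\prod_{F\subset\dK}\pol_k(F)^m$. They are assembled with single-valued face unknowns. Let $P_k$ be the $L^2$-projection onto $\pol_k(F)^m$ on each face.

\begin{definition}\label{def:exact}
The scheme is \emph{exact for $A$} if:
\begin{itemize}
\item[(a)] $a_K(0,\mu)\le Ch_K^{-1}\|\mu\|_\dK^2$, where $C$ may depend on the shape of $K$ but not on its size or position;
\item[(b)] for each $v\in\pol_{k+1}(K)^m$ there is a $v_K\in W(K)$ with $a_K(v_K,P_kv)=(A\nabla v,\nabla v)_K$.
\end{itemize}
\end{definition}

This covers the reduced stabilization of Lehrenfeld and Sch\"oberl \cite{LS} and the stabilized HHO method of \cite{AEP}, with any fixed value of the parameter. It also covers the forms $(AG\bv,G\bv)+s_h(\bv,\bv)$ built on the spaces and minimal stabilizations of \cite{CFQ} with traces of degree $k$. There, $v_K$ is the projection used in their error analysis.

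\begin{theorem}[The obstruction]\label{thm:obs}
Let $d=3$ and $k\ge0$.
\begin{itemize}
\item[(i)] Suppose that $AX:X<0$ for some $X$ of rank at most two. Then there is a parallelepiped $K_0$ with the following property. If, in a fixed ball, the meshes are lattices of translates of $hK_0$, then every scheme of degree $k$ that is exact for $A$ has at least $ch^{-3}$ negative eigenvalues for small $h$, with $c>0$ independent of $h$.
\item[(ii)] If $A$ is not polyconvex, then {\rm(i)} applies to $A+N$ for every null tensor $N$.
\end{itemize}
\end{theorem}

At the lowest order, exactness need not be assumed.

\begin{theorem}[The obstruction for arbitrary lowest-order schemes]\label{thm:obs0}
Let the meshes consist of squares or cubes of side $h$ in a ball $O$, with one unknown $\hat v_F\in\R^m$ per face. Let $a_h(\hat u,\hat v)=\sum_{F,F'}\hat v_F\cdot S_{FF'}\hat u_{F'}$ be symmetric. Suppose that, in $O$:
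\begin{itemize}
\item[(a)] $S_{FF'}=0$ unless $F$ and $F'$ belong to one element, $|S_{FF'}|\le Ch^{d-2}$, and $\sum_{F'}S_{FF'}=0$;
\item[(b)] $a_h(\varphi,\varphi)\to(A\nabla\varphi,\nabla\varphi)$ for $\varphi\in C_c^\infty(O)^m$, evaluated at the face centers;
\item[(c)] $a_h(\hat v,\hat v)\ge\alpha h^{d-2}\sum_K\sum_{F,F'\subset\dK}|\hat v_F-\hat v_{F'}|^2-\beta h^d\sum_F|\hat v_F|^2$ for all $\hat v$ supported in $O$, with fixed $\alpha>0$ and $\beta$.
\end{itemize}
Then $A$ is strictly polyconvex.
\end{theorem}

\subsection{The local spaces}
Fix $k\ge0$ and $\tau>0$. If $\Gamma_N\neq\emptyset$, we also fix $L\ge1$ and set
\[
\chi(x):=\min\big\{1,\max\{0,\dist(x,\partial\Omega)/(Lh)-1\}\big\}.
\]
A face $F$ is then a \emph{layer face} if $\dist(F,\partial\Omega)\le3Lh$. If $\Gamma_N=\emptyset$, we set $\chi:=1$ and $L:=1$, and there are no layer faces. We take
\[
M(F):=\pol_{k+1}(F)^m,\ \ \tau_F:=\tau L\ \text{ on layer faces},\qquad M(F):=\pol_k(F)^m,\ \ \tau_F:=\tau\ \text{ otherwise}.
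\]
Let $P_M$ be the $L^2$-projection onto $M(F)$.

The space $V_h$ consists of the pairs $\bv=(v,\hat v)$ with $v|_K\in\pol_{k+1}(K)^m$, $\hat v|_F\in M(F)$ and $\hat v=0$ on $\Gamma_D$. On $\dK$ we write $\delta v:=v-\hat v$. As in \cite{LS}, the discrete gradient $G\bv|_K\in\pol_k(K)^{m\times d}$ and the stabilization are given by
\begin{gather}
(G\bv,X)_K=(\nabla v,X)_K-\langle\delta v,Xn\rangle_\dK\qquad\forall X\in\pol_k(K)^{m\times d},\label{G}\\
s_h(\bu,\bv):=\sum_K\sum_{F\subset\dK}\tau_Fh_K^{-1}\langle P_Mu-\hat u,P_Mv-\hat v\rangle_F.\nonumber
\end{gather}
We set
\[
R\bv:=G\bv-\nabla v,\qquad \nh\bv^2:=\sum_K\big(\|\nabla v\|_K^2+h_K^{-1}\|\delta v\|_\dK^2\big).
\]
We have $\|R\bv\|_K\le Ch_K^{-1/2}\|P_Mv-\hat v\|_\dK$ and $\|v-P_Mv\|_\dK\le Ch_K^{1/2}\|\nabla v\|_K$. Hence \eqref{intro} holds for these spaces, with $C$ independent of $L$.

\subsection{The ridge stabilization}
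Let $N$ be a continuous field of null tensors that vanishes on $\Gamma_N$. Let $t$ be the unit conormal to $\partial F$ in the plane of $F$, pointing out of $F$. We define $c_N$ as the symmetric bilinear form with
\begin{equation}\label{ridge}
c_N(\bv,\bv):=\sum_K\Big(\sum_{F\subset\dK}\int_{\partial F}\hat v\cdot\big(N(v\otimes t)\big)n-\langle\delta v,(N\nabla\delta v)n\rangle_\dK+(NR\bv,R\bv)_K\Big).
\end{equation}
Since $N$ is null, $(N\nabla\delta v)n$ involves only tangential derivatives. For $d=2$, the integral over $\partial F$ is a sum over two points. If also $m=2$ and $NX:X=\det X$, the contribution of an interior vertex is, up to sign, the area of the gap that the values of $v$ and $\hat v$ open there.

The form is assembled element by element, so it does not change the sparsity pattern of the method.

\subsection{The discrete G{\aa}rding inequality}
Let $A$ and $N$ be Lipschitz tensor fields, with $N$ null. We assume that, for some constant $M_0$,
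\begin{gather}
\|A\|_{W^{1,\infty}}+\|N\|_{W^{1,\infty}}\le M_0,\qquad (A+N)X:X\ge M_0^{-1}|X|^2\quad\text{in }\Omega,\label{poly}\\
(A\nabla v,\nabla v)\ge M_0^{-1}\|\nabla v\|^2-M_0\|v\|^2\qquad\forall v\in V.\label{gard}
\end{gather}
If $A(x)$ is strictly polyconvex at each point of $\overline\Omega$, a partition of unity provides such an $N$. If $\Gamma_N=\emptyset$, then \eqref{poly} implies \eqref{gard}, with another constant. We set
\begin{equation}\label{ah}
a_h(\bu,\bv):=(AG\bu,G\bv)+s_h(\bu,\bv)+c_{\chi N}(\bu,\bv).
\end{equation}

\begin{theorem}[Discrete G{\aa}rding inequality]\label{thm:gard}
Assume \eqref{poly} and \eqref{gard}. For every $k\ge0$ and every $\tau>0$ there are positive constants $c,C,h_0,L_0$ such that
\[
a_h(\bv,\bv)\ge c\nh\bv^2-C\|v\|^2\qquad\forall\bv\in V_h,
\]
provided that $Lh\le h_0$ and, if $\Gamma_N\ne\emptyset$, that $L\ge L_0$. The constants depend only on $k$, $\tau$, $M_0$, the domain and the regularity of the mesh.
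\end{theorem}

The proofs are given in Section 3. We first make a few comments.

\medskip
(1) If $A$ and $N$ are constant and $\Gamma_N=\emptyset$, Lemma \ref{lem:c}(ii) below shows that $a_h(\bv,\bv)=((A+N)G\bv,G\bv)+s_h(\bv,\bv)$. This scheme is exact for $A+N$, and it is coercive by \eqref{intro}. Together with Theorem \ref{thm:obs}, this gives the characterization announced in the Introduction.

\begin{corollary}
Let $d=3$, $k\ge0$, and let $A$ be constant. Consider the schemes of degree $k$ for the Dirichlet problem that are exact for some $A+N$, with $N$ null. If $A$ is strictly polyconvex, one of them is uniformly coercive on every regular family of meshes. If $A$ is not polyconvex, each of them has at least $ch^{-3}$ negative eigenvalues on the fine uniform meshes of some parallelepiped.
\end{corollary}

(2) For $m=d=3$ there are tensors that are positive on all matrices of rank one but are not polyconvex \cite{Terpstra,Serre}. Their Dirichlet problem is coercive. Thus the corollary exhibits well-posed problems for which the whole class of methods fails.

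(3) Theorem \ref{thm:obs}(i) applies to ordinary elastic materials. Let $W$ be a frame-indifferent stored energy. At the deformation gradient $\sF$, let $T_i$ be the principal Cauchy stresses and $e_i$ the principal directions. Set $Y:=e_1\otimes e_2-e_2\otimes e_1$. Differentiating $W(e^{\theta Y}\sF)=W(\sF)$ twice with respect to $\theta$ gives
\[
D^2W(\sF)(Y\sF):(Y\sF)=(T_1+T_2)\det\sF,
\]
and $Y\sF$ has rank two. So any state with $T_1+T_2<0$, however slightly, makes the standard methods unstable on some uniform meshes, and increasing $\tau$ does not help. For the materials of Section 4, the clamped homogeneous state is strictly stable, so these modes are spurious.

(4) On quasi-uniform meshes, the layer faces are a fraction $O(Lh)$ of all faces. Asymptotically, they do not affect the cost.

\section{Proofs of the results of Section 2}

We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on the quantities listed in Theorem \ref{thm:gard}. In this section, $C$ does not depend on $L$.

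\subsection{Proof of Theorem \ref{thm:obs}}
\emph{Part {\rm(i)}.} Write $X=a_1\otimes\eta_1+a_2\otimes\eta_2$, where $\eta_1,\eta_2,\eta_3$ is a basis of $\R^3$. For $\vartheta>0$, let
\[
K_0:=\{x:\ |\eta_1\cdot x|,\ |\eta_2\cdot x|,\ \vartheta|\eta_3\cdot x|<1\}.
\]
Index the translates of $hK_0$ by $j\in\mathbb Z^3$, and let $\xi\in(-1,1)^3$ be the natural coordinates of each cell. With $\lambda_k$ the Legendre polynomial of degree $k$, define on the cell $j$
\[
v:=(-1)^{j_1+j_2+kj_3}\,h\,(a_1\xi_1+a_2\xi_2)\,\lambda_k(\xi_3)\in\pol_{k+1}(K)^m.
\]
This field is continuous across the faces $\xi_3=\pm1$. On the faces $\xi_1=\pm1$, the function $\xi_2\lambda_k(\xi_3)$ is orthogonal to $\pol_k(F)$, and the term with $a_1$ is continuous. The faces $\xi_2=\pm1$ are analogous. Hence $P_kv$ is single-valued.

Up to the sign, $\nabla v=X\lambda_k+\vartheta\lambda_k'\,(a_1\xi_1+a_2\xi_2)\otimes\eta_3$. Therefore the mean of $A\nabla v:\nabla v$ over a cell is
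\[
\frac{AX:X}{2k+1}+\vartheta^2\,\frac{k(k+1)}6\sum_{i=1}^2A(a_i\otimes\eta_3):(a_i\otimes\eta_3).
\]
We fix $\vartheta$ so small that this number is negative.

Take a block of $\nu^3$ cells. Use the unknowns $(v_K,P_kv)$ on its cells and faces, and set all other unknowns to zero. By Definition \ref{def:exact}(b), the cells of the block contribute $-c\nu^3h^3$ to the energy. By (a), their neighbors contribute at most $C\nu^2h^3$. The sum is negative for a fixed large $\nu$. Blocks separated by two layers of cells give mutually orthogonal vectors, and the ball contains at least $ch^{-3}$ such blocks. This proves (i).

\emph{Part {\rm(ii)}} follows from the next lemma, since $A+N$ is polyconvex only if $A$ is. The lemma is a real counterpart of a theorem of Yang, Leung and Tang \cite{YLT} on 2-positive maps. As in their work, the idea is to reduce the dimension by one.

\begin{lemma}
If $AX:X\ge0$ for all $X\in\R^{m\times3}$ of rank at most two, then $A$ is polyconvex.
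\end{lemma}

\begin{proof}
Null tensors have zero trace, so the cone of polyconvex tensors is closed. Suppose that $A$ is not in this cone. By separation, there is a positive semidefinite tensor $Y$, orthogonal to all null tensors, with $\operatorname{tr}(AY)<0$. After adding a small multiple of the identity, we may assume that $Y$ is definite.

Orthogonality to the null tensors means that each block $Y_{ij}:=(Y^{ab}_{ij})_{a,b}$ is a symmetric matrix. We can thus write $Y_{11}=ZZ^T$, with $Z$ invertible and $Z^{-1}Y_{21}Z^{-T}$ diagonal. For $1\le l\le m$, let $X_l$ be the matrix whose $i$-th column is $Y_{i1}Z^{-T}e_l$. Its first two columns are multiples of $Ze_l$, so its rank is at most two.

The tensor $Y-\sum_lX_l\otimes X_l$ has the blocks $Y_{ij}-Y_{i1}Y_{11}^{-1}Y_{1j}$. It is a Schur complement, hence positive semidefinite, and its first block row vanishes. So it is a sum of terms $X\otimes X$ in which the first column of $X$ is zero. Altogether, $Y$ is a sum of terms $X\otimes X$ with $X$ of rank at most two. This gives $\operatorname{tr}(AY)\ge0$, a contradiction.
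\end{proof}

\subsection{Proof of Theorem \ref{thm:obs0}}
Let $\psi\in C_c^\infty(O)$ with $\|\psi\|=1$. Let $x_K$ and $x_F$ denote centers, and let $\sigma_K=\pm1$ be a checkerboard coloring. For a matrix $X$, the value
\[
\hat v^X_F:=\psi(x_F)\,\sigma_K\,X(x_F-x_K)
\]
is the same for both elements $K$ that contain $F$. By (a), the quadratic forms $q_h(X):=a_h(\hat v^X,\hat v^X)$ are bounded. Let $q$ be the limit of a subsequence. By (c), $q$ is positive definite. It remains to show that $q(X)=AX:X$ for $X=a\otimes\eta$.

Set $c_{FF'}:=-\frac12a\cdot S_{FF'}a$ and $\Delta\phi:=\phi_F-\phi_{F'}$. For scalar $\phi$ and $\phi'$, symmetry and (a) give $a_h(a\phi,a\phi')=\sum c_{FF'}\Delta\phi\,\Delta\phi'$. Let $\ell\in C_c^\infty(O)$ be equal to $\eta\cdot x$ near the support of $\psi$. Then
\[
q_h(a\otimes\eta)=\sum c_{FF'}\frac{\psi_F^2+\psi_{F'}^2}2(\Delta\ell)^2+O(h)
=a_h(a\psi^2\ell,a\ell)-\tfrac12a_h(a\psi^2,a\ell^2)+O(h).
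\]
By (b) and polarization, the right-hand side tends to $A(a\otimes\eta):(a\otimes\eta)$. This completes the proof.

\subsection{Properties of the ridge stabilization}
Let $\jump v$ be the jump of $v$ across an interior face. We set $\jump v:=v$ on $\Gamma_D$ and $\jump v:=0$ on $\Gamma_N$. Let $Ev\in V$ be the continuous piecewise polynomial of degree $k+1$ on the submesh that is obtained by averaging $v$ at the nodes and imposing zero on $\Gamma_D$. It satisfies \cite{KP}
\begin{equation}\label{oswald}
h_K^{-2}\|v-Ev\|_K^2+\|\nabla(v-Ev)\|_K^2\lesssim\sum_{F\cap\overline K\ne\emptyset}h_F^{-1}\|\jump v\|_F^2.
\end{equation}
In particular, $\|\nabla Ev\|+\|v\|\lesssim\nh\bv$. We use the seminorms
\begin{align*}
Z_K(\bv)^2&:=\sum_{\overline{K'}\cap\overline K\ne\emptyset}h_{K'}^{-1}\|\delta v\|^2_{\partial K'},\qquad Z(\bv)^2:=\sum_KZ_K(\bv)^2,\\
J(\bv)^2&:=\sum_Kh_K^{-1}\big(\|P_Mv-\hat v\|_\dK^2+h^2\|v-P_Mv\|_\dK^2\big)+\sum_Fh_F^{-1}\|\jump v\|_F^2.
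\end{align*}
Both $Z(\bv)$ and $J(\bv)$ are $\lesssim\nh\bv$.

\begin{lemma}\label{lem:c}
Let $N$ be a field of null tensors, and let $\bu,\bv\in V_h$.
\begin{itemize}
\item[(i)] If $N$ is continuous and vanishes on $\Gamma_N$, then
\[
|c_N(\bu,\bv)|\lesssim\sum_K\|N\|_{L^\infty(K)}Z_K(\bu)Z_K(\bv).
\]
\item[(ii)] If $N$ is Lipschitz and vanishes on $\Gamma_N$, then
\[
\big|c_N(\bv,\bv)-(NG\bv,G\bv)+(N\nabla Ev,\nabla Ev)\big|\lesssim h\Lip(N)\,\nh\bv^2.
\]
\item[(iii)] If $\|N\|_{W^{1,\infty}}\le M_0$, then $|c_{\chi N}(\bu,\bv)|\lesssim J(\bu)J(\bv)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Cancellations.} We allow pairs whose components are continuous on each element and on each face, respectively, and piecewise polynomial on the submesh. The face component still vanishes on $\Gamma_D$. Summing over all $K$ and all $F\subset\dK$, define
\[
\rho(\phi,\psi):=\sum\int_{\partial F}n_iN^{ab}_{ij}t_j\,\phi_a\psi_b,\qquad
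\omega(\phi,\psi):=\sum\int_Fn_iN^{ab}_{ij}\,\phi_a\partial_j\psi_b,
\]
and, for Lipschitz $N$,
\[
\kappa(\phi,\psi):=\sum\int_Fn_i(\partial_jN^{ab}_{ij})\,\phi_a\psi_b.
\]
All derivatives here are tangential. The divergence theorem on $F$ gives
\begin{equation}\label{face}
\rho(\phi,\psi)=\omega(\phi,\psi)-\omega(\psi,\phi)+\kappa(\phi,\psi).
\end{equation}
For element components $u,v$ and face components $\hat u,\hat v$, we have
\begin{equation}\label{cancel}
\rho(u,v)=0,\qquad\rho(\hat u,\hat v)=\omega(\hat u,\hat v)=0.
\end{equation}
The last two identities hold because $n$ changes sign across interior faces, $\hat u=0$ on $\Gamma_D$, and $N=0$ on $\Gamma_N$. For the first, let $\Psi_{ij}$ be smooth and antisymmetric. Then
\[
\sum_{F\subset\dK}\int_{\partial F}n_i\Psi_{ij}t_j=\int_\dK n_i\partial_j\Psi_{ij}=\int_K\partial_i\partial_j\Psi_{ij}=0.
\]
By uniform approximation, the left-hand side also vanishes for $\Psi_{ij}=N^{ab}_{ij}u_av_b$.

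Set $c^0(\bu,\bv):=\rho(\hat u,v)-\omega(\delta v,\delta u)$, so that
\[
c_N(\bu,\bv)=\tfrac12\big(c^0(\bu,\bv)+c^0(\bv,\bu)\big)+(NR\bu,R\bv).
\]
If $\bw$ consists of a globally continuous $w\in V$ and its traces, then $c^0(\bw,\cdot)=c^0(\cdot,\bw)=0$ by \eqref{cancel}. Consequently,
\begin{equation}\label{invar}
c^0(\bu,\bv)=c^0(\br,\br'),\qquad\br:=(u-Eu,\hat u-Eu),\quad\br':=(v-Ev,\hat v-Ev).
\end{equation}
Note that $\hat r=r-\delta u$. Part (i) follows from \eqref{invar}, \eqref{oswald} and the discrete trace and inverse inequalities.

\emph{Step 2: Proof of {\rm(ii)}.} Consider the symmetric form
\[
D(\bu,\bv):=(N\nabla u,\nabla v)-\omega(\delta u,v)-\omega(\delta v,u),
\]
and let $(N'\nabla v)_a:=(\partial_iN^{ab}_{ij})\partial_jv_b$. Since $N^{ab}_{ij}\partial_i\partial_jv_b=0$ in the sense of distributions on each element, Green's formula reads
\begin{equation}\label{green}
(N\nabla u,\nabla v)=\omega(u,v)-(u,N'\nabla v).
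\end{equation}
Using \eqref{cancel}, we obtain
\[
D(\bu,\bv)=\omega(\hat u,\delta v)-\omega(\delta v,\hat u)-\omega(\delta v,\delta u)-(u,N'\nabla v).
\]
By \eqref{face} and $\rho(\hat u,\delta v)=\rho(\hat u,v)$, this is the identity
\begin{equation}\label{key}
c^0(\bu,\bv)=D(\bu,\bv)+\kappa(\hat u,\delta v)+(u,N'\nabla v).
\end{equation}

Now write $\bv=\br+\bw$ with $w=Ev$. Applied to $(\br,\bw)$, identity \eqref{key} gives $D(\br,\bw)=-(r,N'\nabla w)$. Moreover, $D(\bw,\bw)=(N\nabla w,\nabla w)$. Applying \eqref{key} to $(\br,\br)$ and using \eqref{invar}, we get
\[
c^0(\bv,\bv)=D(\bv,\bv)-(N\nabla w,\nabla w)+\kappa(\hat r,\delta v)+(r,N'\nabla(r+2w)).
\]
By \eqref{oswald}, the last two terms are $\lesssim h\Lip(N)\nh\bv^2$ in absolute value. Finally,
\[
D(\bv,\bv)+(NR\bv,R\bv)-(NG\bv,G\bv)=-2\sum_K\big((N\nabla v,R\bv)_K+\langle\delta v,(N\nabla v)n\rangle_\dK\big).
\]
By \eqref{G}, each summand vanishes when $N$ is constant on $K$. So this expression obeys the same bound, and (ii) follows.

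\emph{Step 3: Proof of {\rm(iii)}.} We use the forms above with $\chi N$ in place of $N$. Insert $\delta u=r-\hat r$ and $\delta v=r'-\hat r'$ in \eqref{invar}. By \eqref{face} and \eqref{cancel},
\[
c^0(\bu,\bv)=\omega(\hat r,r')+\kappa(\hat r,r')+\omega(\hat r',r)-\omega(r',r).
\]
The last term, as well as $(\chi NR\bu,R\bv)$, is bounded by $CJ(\bu)J(\bv)$.

In the first two terms, $\hat r$ is single-valued. They are therefore sums over the interior faces, with $r'$ replaced by the polynomial $\jump v$. If the tensor is constant on $F$, then $\hat r$ is tested in $\omega$ against a polynomial of degree $k$, and can be replaced by $P_M\hat r$. Hence the face $F$ contributes at most
\[
C\big(h_F^{-1}\|P_M\hat r\|_F+\Lip(\chi N|_F)\,\|\hat r\|_F\big)\,\|\jump v\|_F.
\]
Here $\|P_M\hat r\|_F\le\|r\|_F+\|P_Mu-\hat u\|_F$, and $\|\hat r\|_F$ is at most this sum plus $\|u-P_Mu\|_F$. We always have $\Lip(\chi N|_F)\lesssim h_F^{-1}$. The additional term $\|u-P_Mu\|_F$ vanishes on layer faces. On the other faces $\chi=1$, so that $\Lip(\chi N|_F)\lesssim1$. Summing over the faces gives $CJ(\bu)J(\bv)$. The term $\omega(\hat r',r)$ is treated in the same way.
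\end{proof}

We also need a weak estimate of $G\bv-\nabla Ev$. For $\theta\in H^1_0(\Omega)^{m\times d}$, equation \eqref{G} and an integration by parts give
\begin{equation}\label{weak}
|(\theta,G\bv-\nabla Ev)|=\big|-(\nabla\cdot\theta,v-Ev)+\langle\delta v,(\theta-\Pi\theta)n\rangle\big|\lesssim h\|\nabla\theta\|\,\nh\bv.
\end{equation}

\subsection{Proof of Theorem \ref{thm:gard}}
Set $\tilde A:=A+N$, $w:=Ev$, $s:=s_h(\bv,\bv)$ and $\ell:=Lh$. We may assume that $\ell\le1$.

\emph{The case $\Gamma_N=\emptyset$.} By Lemma \ref{lem:c}(ii),
\[
a_h(\bv,\bv)\ge(\tilde AG\bv,G\bv)+s-(N\nabla w,\nabla w)-Ch\nh\bv^2.
\]
By \eqref{green}, $|(N\nabla w,\nabla w)|=|(w,N'\nabla w)|\lesssim(\|v\|+h\nh\bv)\nh\bv$. The result follows from \eqref{poly}, \eqref{intro} and Young's inequality.

\emph{The case $\Gamma_N\ne\emptyset$.} Now $(N\nabla w,\nabla w)$ contains a boundary term of the same order as the energy. We control it by comparing $G\bv$ with the gradient of a regularization of $w$ that has the same boundary values.

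\emph{Step 1: Removing the cutoff.} If $\chi<1$ somewhere on $K$, then every face that touches $K$ is a layer face. On layer faces the whole of $\delta v$ is penalized. Since $G\bv-\nabla w=R\bv+\nabla(v-w)$, estimate \eqref{oswald} gives
\begin{equation}\label{layer}
\|(1-\chi)(G\bv-\nabla w)\|\lesssim(s/L)^{1/2}.
\end{equation}
Let $\cE$ denote any quantity satisfying
\[
|\cE|\lesssim(\ell+L^{-1})\nh\bv^2+(s/L)^{1/2}\nh\bv.
\]
We have $h\Lip(\chi N)\lesssim h+L^{-1}$. So Lemma \ref{lem:c}(ii) and \eqref{layer} imply that
\begin{equation}\label{step1}
a_h(\bv,\bv)=(\tilde AG\bv,G\bv)-(N\nabla w,\nabla w)+s+\cE.
\end{equation}

\emph{Step 2: The regularization.} Let $z$ minimize $(\tilde A\nabla z,\nabla z)+\ell^{-2}\|z-w\|^2$ over $w+H^1_0(\Omega)^m$, and set $\sigma:=\tilde A\nabla z$. Then $z\in V$, and
\begin{equation}\label{z}
\|\nabla z\|+\ell^{-1}\|z-w\|\lesssim\|\nabla w\|,\qquad\nabla\cdot\sigma=\ell^{-2}(z-w).
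\end{equation}
The tensor $\tilde A$ is Lipschitz and positive definite. The cutoff $\chi$ has compact support, and $|\nabla\chi|\le\ell^{-1}$. Thus the interior $H^2$-estimate, obtained by differentiating the equation and testing with $\chi^2\partial_iz$, gives
\[
\|\nabla(\chi\sigma)\|\lesssim\ell^{-1}\|\nabla z\|+\ell^{-2}\|z-w\|\lesssim\ell^{-1}\|\nabla w\|.
\]
Split $\sigma=\chi\sigma+(1-\chi)\sigma$. Since $h/\ell=L^{-1}$, estimates \eqref{weak} and \eqref{layer} show that $(\sigma,G\bv-\nabla w)=\cE$. Moreover, $(\sigma,\nabla(w-z))=\ell^{-2}\|w-z\|^2\ge0$. Expanding the square around $\nabla z$, we obtain
\[
(\tilde AG\bv,G\bv)\ge M_0^{-1}\|G\bv-\nabla z\|^2+(\tilde A\nabla z,\nabla z)+\cE.
\]
Since $w-z\in H^1_0(\Omega)^m$, we also have, by \eqref{z},
\[
(N\nabla w,\nabla w)-(N\nabla z,\nabla z)=-(w-z,N'\nabla(w+z))=\cE.
\]

\emph{Step 3: Conclusion.} Insert the last two relations in \eqref{step1} and apply \eqref{gard} to $z$. This gives
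\[
a_h(\bv,\bv)\ge M_0^{-1}\big(\|G\bv-\nabla z\|^2+\|\nabla z\|^2\big)+s-M_0\|z\|^2+\cE.
\]
As $\|z\|\le\|v\|+C\ell\nh\bv$, Young's inequality yields
\[
a_h(\bv,\bv)\ge(2M_0)^{-1}\|G\bv\|^2+\tfrac12s-2M_0\|v\|^2-C(\ell+L^{-1})\nh\bv^2.
\]
By \eqref{intro}, the last term is absorbed when $L$ is large and $\ell=Lh$ is small. This completes the proof of Theorem \ref{thm:gard}.

\section{Application: HDG methods for linear and finite elasticity}

We include a pressure and a compressibility parameter $\varepsilon\in[0,1]$. The pressure space $Q$ is $L^2(\Omega)$ if $\Gamma_N\neq\emptyset$, and its subspace of functions with zero mean otherwise. For models without a pressure, we take $Q=\{0\}$. Let $Q_h$ consist of the piecewise polynomials of degree $k$ in $Q$. For $\Phi=(\bv,q)\in V_h\times Q_h$, we set $\|\Phi\|_h:=\nh\bv+\|q\|$. The interpolants are
\[
Iu:=(\Pi_{k+1}u,P_Mu),\qquad U_I:=(Iu,\Pi p).
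\]

\subsection{Linear and linearized problems}
Let $B$ be a matrix field. For $U=(u,p)$ and $\Phi=(v,q)$, and for their discrete counterparts, define
\begin{align*}
\cL(U,\Phi)&:=(A\nabla u,\nabla v)+(B:\nabla v,p)+(B:\nabla u,q)-\varepsilon(p,q),\\
\cL_h(U,\Phi)&:=a_h(\bu,\bv)+(B:G\bv,p)+(B:G\bu,q)-\varepsilon(p,q).
\end{align*}
We make the following assumptions.
\begin{itemize}
\item[(H1)] Condition \eqref{poly} holds, and $\|B\|_{W^{1,\infty}}\le M_0$.
\item[(H2)] The tensor $A+\gamma B\otimes B$ satisfies \eqref{gard} for some $\gamma\in[0,M_0]$ with $\gamma\varepsilon\le1$. We require $\gamma=0$ unless $Q=L^2(\Omega)$.
\item[(H3)] $\sup_{v\in V}(B:\nabla v,q)/\|\nabla v\|\ge M_0^{-1}\|q\|$ for all $q\in Q$.
\item[(H4)] The operator of $\cL$ on $V\times Q$ has an inverse of norm at most $M_0$.
\end{itemize}
Apart from polyconvexity, these express ellipticity up to the boundary, the usual inf-sup condition, and nondegeneracy. For the $L^2$-estimates we also assume elliptic regularity:
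\begin{itemize}
\item[(R)] For $f\in L^2(\Omega)^m$, the solution $(\varphi,\psi)$ of $\cL((\varphi,\psi),\Phi)=(f,v)$ satisfies $\|\varphi\|_2+\|\psi\|_1\le M_0\|f\|$.
\end{itemize}
The \emph{Morse index} $\ind\cL$ is the largest dimension of a subspace of $V$ on which the second variation $v\mapsto\sup_{q\in Q}\cL((v,q),(v,q))$ is negative definite. Discrete indices are defined in the same way.

Given square integrable data $f$, $g$, $H$ and an initial stress $S$, the problem and the HDG method are
\begin{align}
\cL(U,\Phi)&=(f,v)+\langle g,v\rangle_{\Gamma_N}-(S,\nabla v)+(H,q)&&\forall\Phi\in V\times Q,\label{lin}\\
\cL_h(U_h,\Phi)&=(f,v)+\langle g,\hat v\rangle_{\Gamma_N}-(S,G\bv)+(H,q)&&\forall\Phi\in V_h\times Q_h.\label{linh}
\end{align}
The total stress is $P:=A\nabla u+pB+S$. We set $\Xi:=\|u\|_{k+2}+\|p\|_{k+1}+\|P\|_{k+1}$ and assume that it is finite.

\begin{theorem}\label{thm:lin}
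Assume {\rm(H1)--(H4)}. Let $k\ge0$ and $\tau>0$ and, if $\Gamma_N\neq\emptyset$, fix $L$ large enough. For small $h$, problem \eqref{linh} has a unique solution $U_h=(\bu_h,p_h)$. Moreover, $\ind\cL_h=\ind\cL$, and
\[
\|U_I-U_h\|_h+\|\nabla u-G\bu_h\|+\|p-p_h\|\le Ch^{k+1}\Xi.
\]
If {\rm(R)} holds, then $\|u-u_h\|\le Ch^{k+2}\Xi$. The constants, and the thresholds for $L$ and $h$, depend on the coefficients only through $M_0$. In particular, they do not depend on $\varepsilon$.
\end{theorem}

For linear elasticity, $A$ is Lipschitz, vanishes on skew matrices and satisfies $AX:X\ge2\mu_0|\operatorname{sym}X|^2$ with $\mu_0>0$. The field $B$ is the identity, and $1/\varepsilon$ is the large Lam\'e constant. Then (H1) holds with
\[
NX:X=\mu_0\big((\operatorname{tr}X)^2-X:X^T\big),
\]
and (H2)--(H4) are classical. The case $k=0$ is therefore a symmetric, locking-free and superconvergent method for the mixed displacement--traction problem. It has the hybrid stencil and $d$ displacement unknowns per face outside the boundary layer, even though the discrete Korn inequality fails. For $\varepsilon=0$, it applies to the Stokes equations in stress form with variable viscosity.

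\subsection{Finite elasticity: definition of the methods}
Let $m=d$, and let the stored energy be
\begin{equation}\label{W}
W(\sF)=\tfrac\mu2|\sF|^2+\Theta(\sF,\cof\sF,\det\sF),\qquad\mu>0,
\end{equation}
where $\Theta$ is convex and smooth on the set where its last argument is positive. Define
\[
\mathsf P(\sF,p):=DW(\sF)+p\cof\sF,\qquad\mathsf A(\sF,p):=D_\sF\mathsf P(\sF,p).
\]
An equilibrium is a pair $(u,p)\in V\times Q$ such that, with $\sF=\mathrm{Id}+\nabla u$,
\begin{equation}\label{nl}
(\mathsf P(\sF,p),\nabla v)+(\det\sF-1-\varepsilon p,q)=(f,v)+\langle g,v\rangle_{\Gamma_N}\qquad\forall(v,q)\in V\times Q.
\end{equation}
For $\varepsilon>0$, the pressure accounts for the volumetric energy $(\det\sF-1)^2/(2\varepsilon)$. For $\varepsilon=0$, the material is incompressible.

Let $\mathsf m_\alpha(\sF)$ run through the entries of $\cof\sF$ and $\det\sF$, and let $\Theta_\alpha$ be the corresponding partial derivatives of $\Theta$. Minors are affine along lines of rank one, so their Hessians are null. Hence
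\[
\mathsf N(\sF,p):=-\sum_\alpha\Theta_\alpha D^2\mathsf m_\alpha(\sF)-p\,D^2\det(\sF)
\]
is null. By the chain rule and the convexity of $\Theta$, we have $\mathsf A+\mathsf N\ge\mu\,\mathrm{Id}$.

Let $\mathcal A$ map a field to the continuous piecewise linear field on the submesh whose value at each vertex is the mean over the simplices around that vertex. For $U'=(\bu',p')\in V_h\times Q_h$, set
\[
\sF':=\mathrm{Id}+G\bu',\qquad N_h(U'):=\chi\,\mathcal A[\mathsf N(\sF',p')].
\]
The HDG method seeks $U_h=(\bu_h,p_h)$ such that, with $\sF_h:=\mathrm{Id}+G\bu_h$ and for all $(\bv,q)\in V_h\times Q_h$,
\begin{multline}\label{nlh}
(\mathsf P(\sF_h,p_h),G\bv)+s_h(\bu_h,\bv)+c_{N_h(U_h)}(\bu_h,\bv)\\
+(\det\sF_h-1-\varepsilon p_h,q)=(f,v)+\langle g,\hat v\rangle_{\Gamma_N}.
\end{multline}
The weight of the ridge stabilization is thus computed from the discrete solution itself.

The \emph{tangent form} $\cL_h^{U'}$ is $\cL_h$ with $A$, $B$ and $\chi N$ replaced by $\mathsf A(\sF',p')$, $\cof\sF'$ and $N_h(U')$. It is the derivative of \eqref{nlh} with the weight held fixed. It is symmetric and has the usual HDG sparsity.

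\subsection{Existence, stability and convergence}

\begin{theorem}\label{thm:nl}
Let $(u,p)$ solve \eqref{nl}, with $\|u\|_{W^{k+2,\infty}}+\|p\|_{W^{k+1,\infty}}\le M_0$ and $\det\sF\ge M_0^{-1}$. Assume that $A:=\mathsf A(\sF,p)$ and $B:=\cof\sF$ satisfy {\rm(H2)--(H4)}. Let the meshes be quasi-uniform, let $k\ge1$ and $\tau>0$ and, if $\Gamma_N\ne\emptyset$, fix $L$ large enough. Then there is a $\varrho>0$ such that, for small $h$:
\begin{itemize}
\item[(i)] Problem \eqref{nlh} has exactly one solution with $\|U_h-U_I\|_h\le\varrho h^{d/2}$. It satisfies $\det\sF_h>0$ and
\[
\|\sF-\sF_h\|+\|p-p_h\|+\|\mathsf P(\sF,p)-\mathsf P(\sF_h,p_h)\|\le Ch^{k+1}.
\]
\item[(ii)] If {\rm(R)} holds, then $\|u-u_h\|\le Ch^{k+2}$.
\item[(iii)] The tangent form $\cL_h^{U_h}$ is uniformly invertible, and $\ind\cL_h^{U_h}=\ind\cL$.
\item[(iv)] Newton's iteration with the tangent forms $\cL_h^{U'}$ converges to $U_h$, at least linearly, from any initial guess within distance $\varrho h^{d/2}/2$ of $U_h$.
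\end{itemize}
The constants and thresholds depend on the equilibrium only through $M_0$, and do not depend on $\varepsilon$.
\end{theorem}

By (iii), on fine meshes the method neither creates an instability nor misses one. This holds at stable and at unstable equilibria.

\section{Proofs of the results of Section 4}

From now on, $L$ is fixed and the constants may depend on it.

\subsection{Preliminaries}
By \eqref{G}, we have $GIv=\Pi\nabla v$ for $v\in V$. The approximation properties of the $L^2$-projections give $\nh{Iv}\lesssim\|\nabla v\|$ and
\begin{equation}\label{approx}
J(Iv)\lesssim h^{l+1}\|v\|_{l+2},\qquad Z(Iv)\lesssim h^l\|v\|_{l+1},\qquad0\le l\le k.
\end{equation}
Also $J(Iv)\lesssim\|\nabla(v-\Pi_{k+1}v)\|+h\|\nabla v\|$, which tends to zero for every $v\in V$. By Lemma \ref{lem:c}(iii),
\begin{equation}\label{stab}
|s_h(\bu,\bv)|+|c_{\chi N}(\bu,\bv)|\lesssim J(\bu)J(\bv).
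\end{equation}
Finally, if $b$ is Lipschitz and $y$ is piecewise polynomial of degree $k$, then
\begin{equation}\label{super}
\|by-\Pi(by)\|\lesssim h\Lip(b)\|y\|.
\end{equation}

\subsection{Stability and the Morse index}
The next proof passes from the G{\aa}rding inequality to stability by compactness, in the spirit of Schatz \cite{Schatz}.

\begin{proposition}\label{prop:stab}
Under {\rm(H1)--(H4)} and for small $h$, the operator of $\cL_h$ has a uniformly bounded inverse in the norm $\|\cdot\|_h$, and $\ind\cL_h=\ind\cL$.
\end{proposition}

\begin{proof}
\emph{Step 1: The shifted problem.} Apply Theorem \ref{thm:gard} to $A+\gamma B\otimes B$, and use \eqref{super}. For some $\beta\ge M_0$ and small $h$, we get
\begin{equation}\label{coer}
a_h(\bv,\bv)+\beta\|v\|^2+\gamma\|\Pi(B:G\bv)\|^2\ge c\nh\bv^2.
\end{equation}
By \eqref{super} again, $|(B:GIv,q)-(B:\nabla v,q)|\lesssim h\|\nabla v\|\|q\|$ for $q\in Q_h$. So (H3) implies the discrete inf-sup condition.

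Suppose that $\cL_h(U,\Phi)+\beta(u,v)=\mathcal F(\bv)+(H,q)$ for all $\Phi$, where $H\in Q_h$. Testing with $(\bu,-p)$ gives
\[
a_h(\bu,\bu)+\beta\|u\|^2+\varepsilon\|p\|^2=\mathcal F(\bu)-(H,p).
\]
If $\gamma>0$, then $\Pi(B:G\bu)=\varepsilon p+H$. Since $\gamma\varepsilon\le1$, estimate \eqref{coer} gives in all cases
\[
\nh\bu^2\lesssim\|\mathcal F\|\,\nh\bu+\|H\|\|p\|+\|H\|^2.
\]
The inf-sup condition gives $\|p\|\lesssim\|\mathcal F\|+\nh\bu$. So the shifted discrete problem is uniformly stable. The same argument applies to the shifted continuous problem.

Let $T_h$ and $T$ map $f\in L^2(\Omega)^m$ to the component $u$ of the solution of the respective shifted problem with right-hand side $(f,v)$. These operators are compact, self-adjoint and nonnegative. The shifted second variations are positive definite. Hence $\ind\cL_h$ and $\ind\cL$ are the numbers of eigenvalues of $T_h$ and $T$ above $1/\beta$.

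\emph{Step 2: $\|T-T_h\|\to0$, uniformly in the data.} Consider a sequence of meshes with $h\to0$, of coefficients satisfying (H1)--(H3), and of loads $f_h$ with $\|f_h\|\le1$. Along a subsequence, $f_h\rightharpoonup f$, the fields $A$ and $B$ converge uniformly, and $\varepsilon$ and $\gamma$ converge. The limit coefficients satisfy (H2) and (H3). Let $T_*$ be their solution operator. The continuous solution operators converge in norm to the compact operator $T_*$, so $Tf_h\to T_*f$.

The discrete solutions $(\bu_h,p_h)$ are bounded. Along a further subsequence, $Eu_h\rightharpoonup u$ in $V$ and $p_h\rightharpoonup p$ in $Q$. Then $u_h\to u$ in $L^2$ by \eqref{oswald}, and $G\bu_h\rightharpoonup\nabla u$ by \eqref{weak}. Test the discrete equations with $(Iv,\Pi q)$, for $(v,q)\in V\times Q$. By \eqref{stab}, the stabilization terms tend to zero. So $(u,p)$ solves the limit problem, and $T_hf_h\to T_*f$. This proves the claim.

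\emph{Step 3: Removing the shift.} Let $T_0$ be the solution operator of the unshifted continuous problem. Then $(\mathrm{Id}-\beta T)^{-1}=\mathrm{Id}+\beta T_0$, which is bounded by (H4). So $1/\beta$ is uniformly separated from the spectrum of $T$. By Step 2, for small $h$ the same holds for $T_h$, and the two indices agree.

Finally, a solution of the unshifted discrete problem solves the shifted one with the additional load $\beta u$. Thus $\|(\mathrm{Id}-\beta T_h)u\|$ is bounded by the data, and so is $\|u\|$. Step 1 then bounds $\|U\|_h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
The error estimates follow from the case $\cR=0$ of the next result and the triangle inequality.

\begin{proposition}\label{prop:err}
Let $U_h$ solve \eqref{linh} with a linear functional $\cR(\Phi)$ added to its left-hand side. Then
\begin{equation}\label{e1}
\|U_I-U_h\|_h\lesssim h^{k+1}\Xi+\|\cR\|.
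\end{equation}
If {\rm(R)} holds, then
\begin{equation}\label{e2}
\|\Pi_{k+1}u-u_h\|\lesssim h^{k+2}\Xi+h\|\cR\|+\sup_{(\varphi,\psi)}\frac{|\cR(I\varphi,\Pi\psi)|}{\|\varphi\|_2+\|\psi\|_1},
\end{equation}
where the supremum is over $(V\cap H^2)\times(Q\cap H^1)$.
\end{proposition}

\begin{proof}
We have $-\nabla\cdot P=f$, and $Pn=g$ on $\Gamma_N$. With \eqref{G}, this gives
\[
(P,G\bv)-(f,v)-\langle g,\hat v\rangle_{\Gamma_N}=\langle\delta v,(P-\Pi P)n\rangle.
\]
Hence $\cL_h(U_I-U_h,\Phi)=\cE_U(\Phi)+\cR(\Phi)$, where
\begin{align*}
\cE_U(\Phi):={}&\big(A(\Pi\nabla u-\nabla u)+(\Pi p-p)B,G\bv\big)+\big(B:(\Pi\nabla u-\nabla u),q\big)\\
&+\langle\delta v,(P-\Pi P)n\rangle+s_h(Iu,\bv)+c_{\chi N}(Iu,\bv).
\end{align*}
By \eqref{approx} and \eqref{stab}, for $0\le l\le k$,
\begin{equation}\label{cons}
|\cE_U(\Phi)|\lesssim h^{l+1}\big(\|u\|_{l+2}+\|p\|_{l+1}+\|P\|_{l+1}\big)\|\Phi\|_h.
\end{equation}
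Proposition \ref{prop:stab} now gives \eqref{e1}.

Let $e:=\Pi_{k+1}u-u_h$, and let $U^*=(\varphi,\psi)$ solve the problem in (R) with load $e$. Then $\cL_h(U_I^*,\Phi)=(e,v)+\cE_{U^*}(\Phi)$. Taking $\Phi=U_I-U_h$ and using symmetry, we get
\[
\|e\|^2=\cE_U(U_I^*)+\cR(U_I^*)-\cE_{U^*}(U_I-U_h).
\]
By \eqref{cons} with $l=0$, the last term is bounded by $Ch\|e\|\,\|U_I-U_h\|_h$. It remains to show that $|\cE_U(U_I^*)|\lesssim h^{k+2}\Xi\|e\|$.

For the volume terms, this follows from \eqref{super} and the orthogonality of the projection errors. For the stabilization terms, it follows from \eqref{stab} and \eqref{approx}. In the remaining term, write
\[
\delta(I\varphi)=(\Pi_{k+1}\varphi-\varphi)+(\varphi-P_M\varphi).
\]
The first part contributes at most $Ch^{k+2}\|\varphi\|_2\|P\|_{k+1}$. The second part is orthogonal to $(\Pi P)n$ on each face. Its products with $Pn$ cancel on interior faces and vanish on $\Gamma_D$. The faces on $\Gamma_N$ are layer faces, so there $\|\varphi-P_M\varphi\|_F\le\|\varphi-\Pi_{k+1}\varphi\|_F$, and we obtain the same bound as for the first part. This proves \eqref{e2}.
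\end{proof}

\subsection{Proof of Theorem \ref{thm:nl}}
\emph{Step 1: Reduction to the linear problem.} Set $N:=\mathsf N(\sF,p)$. Then (H1) holds, with a larger constant. With
\[
S:=\mathsf P(\sF,p)-A\nabla u-pB,\qquad H:=B:\nabla u-(\det\sF-1),
\]
the equilibrium solves \eqref{lin}, and $\Xi\lesssim1$.

For $U'=(\bu',p')$, set $e(U'):=(G\bu'-\nabla u,\,p'-p)$. Let $\Upsilon(e)$ be the remainder in the first-order Taylor expansion of the map $(\mathsf P,\det)$ at $(\sF,p)$ with increment $e$. Then \eqref{nlh} is precisely \eqref{linh} with $\cR_{U_h}$ added to its left-hand side, where
\[
\cR_{U'}(\Phi):=\big(\Upsilon(e(U')),(G\bv,q)\big)+c_{N_h(U')-\chi N}(\bu',\bv).
\]

\emph{Step 2: A Lipschitz estimate.} Let $\cB$ be the closed ball of radius $\varrho h^{d/2}$ around $U_I$. Note that $Z_K(Iu)\lesssim h^{k+d/2}$. For $U'\in\cB$, the inverse inequality gives
\begin{equation}\label{small}
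\|e(U')\|_{L^\infty}+\|N_h(U')-\chi N\|_{L^\infty}+\max_Kh^{-d/2}Z_K(\bu')\lesssim\varrho+h.
\end{equation}
In particular, $\det\sF'$ is bounded away from zero for small $\varrho$ and $h$.

Let $U',U''\in\cB$. The $L^\infty(K)$-norm of $N_h(U')-N_h(U'')$ is at most $Ch^{-d/2}$ times the $L^2$-norm of $e(U')-e(U'')$ on the elements touching $K$. By Lemma \ref{lem:c}(i) and \eqref{small}, for any $\bw\in V_h$ that is the first component of an element of $\cB$,
\begin{equation}\label{weight}
|c_{N_h(U')-N_h(U'')}(\bw,\bv)|\lesssim(\varrho+h)\,\|U'-U''\|_h\,Z(\bv).
\end{equation}
The ridge term of $\cR_{U'}-\cR_{U''}$ equals
\[
c_{N_h(U')-\chi N}(\bu'-\bu'',\bv)+c_{N_h(U')-N_h(U'')}(\bu'',\bv).
\]
Moreover, $|\Upsilon(e')-\Upsilon(e'')|\lesssim(|e'|+|e''|)\,|e'-e''|$ for small increments. We conclude that
\begin{equation}\label{lip}
\|\cR_{U'}-\cR_{U''}\|\lesssim(\varrho+h)\,\|U'-U''\|_h.
\end{equation}
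At the center of the ball, $\|e(U_I)\|_{L^\infty}\lesssim h^{k+1}$, $\|N_h(U_I)-\chi N\|_{L^\infty}\lesssim h$ and $Z(Iu)\lesssim h^k$. Hence $\|\cR_{U_I}\|\lesssim h^{k+1}$.

\emph{Step 3: Proof of {\rm(i)}.} Map $U'\in\cB$ to the solution of the linear problem of Proposition \ref{prop:err} with $\cR=\cR_{U'}$. By Proposition \ref{prop:stab} and \eqref{lip}, this map has Lipschitz constant at most $1/2$ for small $\varrho$ and $h$. By \eqref{e1}, it moves $U_I$ by $O(h^{k+1})$. Since $k+1>d/2$, it maps $\cB$ into itself for small $h$. Its unique fixed point satisfies $\|U_h-U_I\|_h\lesssim h^{k+1}$. Together with \eqref{small}, this proves (i).

\emph{Step 4: Proof of {\rm(ii)}.} We use \eqref{e2}. By \eqref{lip}, $\|\cR_{U_h}\|\lesssim h^{k+1}$. By interpolation and the inverse inequality, $\|e(U_h)\|_{L^3}\lesssim h^{k+1-d/6}\le h$. So the Taylor remainder in $\cR_{U_h}(I\varphi,\Pi\psi)$ is bounded by
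\[
C\|e(U_h)\|\,\|e(U_h)\|_{L^3}\big(\|\Pi\nabla\varphi\|_{L^6}+\|\Pi\psi\|_{L^6}\big)\lesssim h^{k+2}\big(\|\varphi\|_2+\|\psi\|_1\big).
\]
For the ridge term, split the weight into $N_h(U_h)-N_h(U_I)$ and $N_h(U_I)-\chi N$. Since $k\ge1$, we have $Z(I\varphi)\lesssim h\|\varphi\|_2$. By \eqref{weight}, the first part contributes at most $Ch^{k+2}\|\varphi\|_2$. By Lemma \ref{lem:c}(i), the second contributes at most $ChZ(\bu_h)Z(I\varphi)\lesssim h^{k+2}\|\varphi\|_2$. This proves (ii).

\emph{Step 5: Proof of {\rm(iii)} and {\rm(iv)}.} By \eqref{small} and Lemma \ref{lem:c}(i), $\|\cL_h^{U'}-\cL_h\|\lesssim\varrho+h$ for $U'\in\cB$. After decreasing $\varrho$, all the symmetric forms on the segment from $\cL_h$ to $\cL_h^{U'}$ are uniformly invertible. They therefore have the same number of negative eigenvalues. For an invertible saddle-point form of this structure, that number is $\dim Q_h$ plus the Morse index. So (iii) follows from Proposition \ref{prop:stab}.

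A Newton step from $U'$ gives a $U^+$ with
\[
\cL_h^{U'}(U^+-U_h,\cdot)=(\cL_h^{U'}-\cL_h)(U'-U_h,\cdot)-(\cR_{U'}-\cR_{U_h}).
\]
By \eqref{lip}, $\|U^+-U_h\|_h\le\frac12\|U'-U_h\|_h$ for small $\varrho$ and $h$. The ball of radius $\varrho h^{d/2}/2$ around $U_h$ lies in $\cB$, and (iv) follows. This completes the proof of Theorem \ref{thm:nl}.

\section{Concluding remarks}

For convex energies, the discrete $H^1$-inequality is all that a superconvergent hybrid method needs for stability. For nonconvex energies, it must be combined with polyconvexity and with a stabilization that accounts for the minors of the discrete gradient.

Some questions are not settled here. For $k\ge1$, the obstruction is proved for exact schemes on lattices of parallelepipeds. We do not know its precise form on tetrahedral meshes, and we do not decide the case of tensors that are polyconvex but not strictly so. With traction conditions, we have no explicit value for $L_0$. Theorem \ref{thm:nl} concerns smooth equilibria and $k\ge1$. The methods have not been tested numerically.

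\end{document}
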